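\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\hT}{\widehat{T}}
\DeclareMathOperator{\Hom}{Hom}
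\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\setlist[enumerate,1]{label=\textup{(\alph*)},leftmargin=*,itemsep=2pt}

\title[Images of abelian varieties in arbitrary characteristic]{Fano orbifolds covered by abelian varieties\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45 (Primary); 14G17, 14K05 (Secondary)}
\keywords{Abelian varieties, Fano varieties, Quotient singularities, $a$-number, Rational curves}

\begin{document}

\begin{abstract}
Liu's criterion recognizes products of projective spaces among complex Fano orbifolds covered by an abelian variety. We prove it in every characteristic, for separable covers that have invertible degree or whose source has $a$-number at most one. We extend the structure theorem of Demailly, Hwang and Peternell in the same way. The bound on the $a$-number is sharp: in characteristic two, an abelian threefold is a separable cover of the smooth quadric if and only if its $a$-number is at least two.
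\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge0$. Let $X$ be a normal projective variety over $k$ with tame quotient singularities, that is, \'etale locally the quotient of a smooth variety by a finite group of order invertible in $k$. Then $X$ is the coarse space of a canonical smooth Deligne--Mumford stack $\cX$ \cite[Proposition~2.8]{Vis}. The inertia stack $I\cX$ is smooth and proper. One of its connected components, the identity component, is a copy of $\cX$.

The \emph{$a$-number} of an abelian variety $A$ is $a(A)\coloneqq\dim_k\Hom(\alpha_p,A)$, with $a(A)=0$ if $p=0$. For $p>0$ it equals the dimension of the kernel of the Cartier operator on $\rH^0(A,\Omega^1_A)$. It vanishes exactly when $A$ is ordinary, and it equals $1$ for a general supersingular abelian variety; see \cite{LO}.

We prove the following.

\begin{theorem}\label{thm:criterion}
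Let $X$ be a Fano variety over $k$ with tame quotient singularities. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item there is a finite separable surjection $f\colon A\to X$ from an abelian variety, and
\item $\deg c_{\dim\cI}(T_\cI)\le0$ for every non-identity component $\cI\subset I\cX$.
\end{enumerate}
Then $X$ is smooth, and a finite \'etale cover of $X$ is a product of Fano varieties of Picard number one. Suppose in addition that
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item $\deg f$ is invertible in $k$, or $a(A)\le1$.
\end{enumerate}
Then $X$ is a product of projective spaces.
\end{theorem}

Finiteness of $f$ is no restriction: the Stein factorization of a morphism from $A$ is a quotient $A/B$ by an abelian subvariety, and $a(A/B)\le a(A)$. Thus for $k=\CC$ we recover Liu's criterion \cite[Theorem~1.1]{Liu}, which builds on \cite{MX,OAI}. If $\deg f$ is invertible, the assumption on the singularities holds automatically by \cite[Theorem~1.1]{Liu2} or \cite[Theorem~1.2]{Xu}. If $a(A)\le1$, the degree of $f$ is arbitrary and its ramification may be wild.

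Liu's proof has two steps. He shows that $X$ is smooth by studying the difference map on $A\times_\cX A$, and then applies the classification of smooth images of complex abelian varieties \cite{DHP}. The first step works over any $k$, as we check in Section~\ref{sec:smooth}. The classification is false in positive characteristic, even for separable maps (Theorem~\ref{thm:quadric}), and most of this paper is devoted to replacing it.

In Section~\ref{sec:galois} we split $X$ into factors of Picard number one. For such a factor, we show that the pullback of $f$ to any curve is connected. A section of $\Omega^1_X$ along a general rational curve therefore comes from a single invariant form on $A$. In Section~\ref{sec:curves} we use the trace or the Cartier operator to conclude that a general minimal rational curve is very free. Mori's argument would need this for all minimal curves through a point, so we prove a characterization of $\PP^n$ that needs only one (Proposition~\ref{prop:Pn}).

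\subsection{Smooth images of abelian varieties}

For smooth $X$, the Fano hypothesis can be removed.

\begin{theorem}\label{thm:images}
Let $f\colon A\to X$ be a finite separable surjection from an abelian variety onto a smooth projective variety. Suppose that $\deg f$ is invertible in $k$ or that $a(A)\le1$. Then $X$ has a finite \'etale cover $X'$ with a smooth morphism to an abelian variety $A'$, and there is an isogeny $A''\to A'$ such that
\[X'\times_{A'}A''\cong\PP^{n_1}\times\dots\times\PP^{n_r}\times A''.\]
\end{theorem}

Over $\CC$ this is the theorem of Demailly, Hwang and Peternell \cite{DHP}, which followed work of Debarre \cite{Deb89} and Hwang--Mok \cite{HM}. Our proof does not use these results. The use of Mori theory to identify smooth images goes back to Lazarsfeld \cite{Laz}. Quotients of abelian varieties by reflection groups in arbitrary characteristic were studied by Rains \cite{Rains}.

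One would like Theorems~\ref{thm:criterion} and~\ref{thm:images} to hold for all separable covers. They do not.

\begin{theorem}\label{thm:quadric}
Let $p=2$, let $n\ge3$ be odd, and let $A$ be an abelian variety of dimension $n$ with $a(A)\ge n-1$. Then there is a finite separable morphism from $A$ onto the smooth quadric $Q^n$.
\end{theorem}

By Theorems~\ref{thm:criterion} and~\ref{thm:quadric}, an abelian threefold in characteristic two is a separable cover of $Q^3$ if and only if $a(A)\ge2$. The value $2$ is attained by the product of one ordinary and two supersingular elliptic curves. These quadrics are also known exceptions to Wahl's characterization of projective space \cite{Wahl}. We have not been able to decide whether (iii) is needed when $p$ is odd.

\section{Smoothness criterion}\label{sec:smooth}

In this section $X$ is a Fano variety of dimension $n$ with tame quotient singularities, and $f\colon A\to X$ is a finite separable surjection. The arguments up to Proposition~\ref{prop:positive} are those of \cite[Section~2]{Liu}. We go through them because they are written over $\CC$, and because we need them for the identity component as well. The results are unaffected by extending the base field, so we assume that $k$ is uncountable.

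By purity of the branch locus, $f$ lifts to a morphism $A\to\cX$, which is finite, flat and generically \'etale. Hence $R\coloneqq A\times_\cX A$ is reduced of pure dimension $n$. Let $s,t\colon R\to A$ be the projections, $i\colon A\to R$ the diagonal, and $\D\coloneqq t-s$. Then $\D^{-1}(0)=A\times_\cX I\cX$, and $i(A)$ is a connected component of it. We also write $s,t,\D$ for the induced maps on the normalization of $R$.

Fix an ample line bundle $L$ on $A$ pulled back from $X$. For an abelian subvariety $B\subset A$, let $B^\perp$ be the reduced identity component of the kernel of $a\mapsto(t_a^*L\otimes L^{-1})|_B$. Then $B\times B^\perp\to A$ is an isogeny and $B^{\perp\perp}=B$.

\begin{lemma}\label{lem:action}
Let $Z$ be the normalization of an irreducible component of $R$ with $0\in\D(Z)$. Then $\D(Z)$ is an abelian subvariety, and $\D(Z)^\perp$ acts on $Z$ so that $s$ and $t$ are equivariant.
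\end{lemma}

\begin{proof}
Put $r=\dim\D(Z)$. Let $Z_a$ be an irreducible component of the fiber over $a\in\D(Z)$, and let $K_a$ be the abelian subvariety generated by $s(Z_a)-s(Z_a)$. Then $\dim K_a\ge\dim Z_a\ge n-r$. Since $s^*L\cong t^*L$, the line bundle $t_a^*L\otimes L^{-1}\in\Pic^0(A)$ is trivial on $Z_a$. A power of $Z_a$ maps onto $K_a$ by a sum of differences, so this line bundle is torsion on $K_a$. Thus $a$ lies in a torsion translate of $K_a^\perp$.

There are only countably many torsion translates of abelian subvarieties, so a very general $a$ lies only in those that contain $\D(Z)$. As $\dim K_a^\perp\le r$ and $0\in\D(Z)$, we get $\D(Z)=K_a^\perp$ for such $a$. Then $s(Z_a)$ is a coset of $\D(Z)^\perp$. These $Z_a$ are dense in $Z$, so the diagonal action of $\D(Z)^\perp$ preserves the image of $Z$ in $A\times A$. The action lifts to $Z$, which is the normalization of this image.
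\end{proof}

\begin{lemma}\label{lem:dominant}
Every connected component $\Sigma$ of $\D^{-1}(0)$ meets an irreducible component $R_0\subset R$ with $\D(R_0)=A$.
\end{lemma}

\begin{proof}
Among the irreducible components meeting $\Sigma$, choose one whose normalization $Z$ has $\dim\D(Z)$ maximal. Suppose that $K\coloneqq\D(Z)^\perp$ is nonzero. The ramification divisor of $A\to\cX$ has class $-f^*K_X$ and is ample. It therefore meets every coset of $K$, so it has a component $Q$ with $Q+K=A$.

Since $R$ is reduced and $A\to\cX$ is ramified along $Q$, some irreducible component $R'\ne i(A)$ of $R$ contains $i(Q)$. We claim that $\D(R')\not\subset\D(Z)$. Otherwise $K$ acts on the normalization of $R'$ by Lemma~\ref{lem:action}. Being connected, it preserves the preimage of $i(A)$. This gives $R'\supset i(Q+K)=i(A)$, which is false.

Similarly, $K$ preserves the preimage of $\Sigma$ in $Z$. Hence some irreducible component $E$ of $s^{-1}(Q)\subset Z$ meets this preimage. From $s(E)=Q$ we get $K\cdot E=Z$, so $\D(E)=\D(Z)$. Let $T$ be an irreducible component of $R'\times_{t,A,s}Z$ containing all points $(i(s(z)),z)$ with $z\in E$. It has dimension at least $n$ and is finite over $R'$, so it maps onto $R'$.

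Composition in the groupoid $R$ maps $T$ finitely onto an irreducible component $R''$ of $R$. This component contains the image of $E$, so it meets $\Sigma$ and $\D(R'')\supset\D(Z)$. The inclusion is strict, because $\D$ is additive under composition and $\D(R')\not\subset\D(Z)$. This contradicts maximality.
\end{proof}

\begin{proposition}\label{prop:positive}
Every connected component $\cI\subset I\cX$, including the identity component, satisfies $\deg c_{\dim\cI}(T_\cI)>0$.
\end{proposition}

\begin{proof}
Let $j\colon\{0\}\hookrightarrow A$ be the inclusion and $\varpi\colon\D^{-1}(0)\to I\cX$ the projection. Refined Gysin maps commute with each other and with flat pullback \cite[Chapter~6]{Ful}, \cite[Section~3]{Kre}. Applying this to the diagonals of $A$ and $\cX$ gives $j^![R]=\varpi^*\Delta_\cX^![\cX]$. By tameness, $T_\cX|_\cI$ is the direct sum of $T_\cI$ and the normal bundle of $\cI\to\cX$. So the excess intersection formula gives $\Delta_\cX^![\cX]|_\cI=c_{\dim\cI}(T_\cI)$.

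It remains to see that $j^![R]$ has positive degree on each connected component $\Sigma$ of $\D^{-1}(0)$. Let $h\colon R\to S$ be the Stein factorization of $\D$. The degree in question is the coefficient of the point $h(\Sigma)$ in $j^!h_*[R]$. The $n$-cycle $h_*[R]$ is effective and finite over $A$, and it passes through $h(\Sigma)$ by Lemma~\ref{lem:dominant}. The coefficient is therefore positive by \cite[Proposition~7.1]{Ful}.
\end{proof}

\begin{corollary}\label{cor:forms}
If $X$ is smooth, then $\rH^0(X,\Omega^1_X)=0$, and $f$ factors through a simply connected finite \'etale cover of $X$.
\end{corollary}

\begin{proof}
A nonzero $1$-form on $X$ pulls back to a nonzero invariant form on $A$. It would thus vanish nowhere, contrary to $\deg c_n(T_X)>0$.

Let $X'$ be the maximal \'etale cover of $X$ through which $f$ factors, and let $X''\to X'$ be a connected \'etale Galois cover. Then $A''\coloneqq A\times_{X'}X''$ is connected. It is therefore an abelian variety on which the Galois group acts by translations. By Lemma~\ref{lem:dominant} for $A''\to X''$, for every $b\in A''$ there is a point $a$ such that $a$ and $a+b$ have the same image in $X''$. So every element of the Galois group has a fixed point on $X''$, and $X''=X'$.
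\end{proof}

\section{Fibrations of the Galois closure}\label{sec:galois}

In this section $f\colon A\to X$ is a finite separable surjection onto a smooth projective variety of dimension $n$. We define $L$ and $B^\perp$ as before. Let $W$ be the normalization of $X$ in a Galois closure of $f$, with Galois group $G$ and projection $u\colon W\to A$. The \emph{inertia group} of a prime divisor $Q\subset W$ consists of the elements of $G$ fixing $Q$ pointwise. By purity, the group of any normal Galois cover of a smooth simply connected variety is generated by its inertia groups.

For an abelian subvariety $B\subset A$, let $\varphi_B\colon W\to Z_B$ be the Stein factorization of $W\to A/B$. Every irreducible component of a fiber of $\varphi_B$ maps onto a coset of $B$. We say that $B$ \emph{descends} if $G$ permutes the fibers of $\varphi_B$. For example, let $N$ be a nef line bundle on $X$. Then $f^*N$ is numerically the pullback of an ample $\QQ$-class from some $A/B$. This $B$ descends, because $\varphi_B$ contracts exactly the curves on which $N$ has degree zero.

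If $B$ descends, then $G$ acts on $Z_B$. Let $G_B$ be the kernel of this action and put $X_B\coloneqq Z_B/G$. We obtain a morphism $X\to X_B$ with connected fibers and a factorization $Z_B\to A/B\to X_B$. In particular, $A/B\to X_B$ is finite and separable.

\begin{lemma}\label{lem:complement}
If $B$ descends, then so does $B^\perp$. Every prime divisor of $W$ dominates $Z_B$ or $Z_{B^\perp}$, and its inertia group then lies in $G_B$ or $G_{B^\perp}$, respectively.
\end{lemma}

\begin{proof}
By the definition of $B^\perp$, we have $L\equiv L_1+L_2$, where $L_1$ and $L_2$ are pullbacks of ample $\QQ$-classes from $A/B$ and $A/B^\perp$. We also regard $L_1$ as a class on $Z_B$. Let $m=\dim B$, let $\Phi$ be a general fiber of $\varphi_B$, and let $Z^\circ\subset Z_B$ be a $G$-stable dense open set over which $\varphi_B$ is flat.

For a curve $T\subset Z_B$ meeting $Z^\circ$, let $W_T$ be the closure of $\varphi_B^{-1}(T\cap Z^\circ)$. Since $L_2^{m+1}=0$ and $L_1^2\cdot W_T=0$, we have
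\[L^{m+1}\cdot W_T=(m+1)(L_1\cdot T)(L^m\cdot\Phi).\]
Hence $L_1\cdot\gamma T=L_1\cdot T$ for all $\gamma\in G$. By the Hodge index theorem, a numerical class is determined by its degrees on general complete intersection curves. So $L_1$ is $G$-invariant, and then so is $u^*L_2$. Thus $B^\perp$ descends. The second assertion holds because $W\to Z_B\times Z_{B^\perp}$ is finite and surjective.
\end{proof}

\begin{lemma}\label{lem:product}
Suppose that $X$ is Fano, simply connected, and of Picard number at least two. Then $X\cong X_1\times X_2$ with $\dim X_i>0$. Each $X_i$ is the image of an abelian subvariety of $A$ under a finite separable morphism whose degree divides $\deg f$.
\end{lemma}

\begin{proof}
By Mori's cone theorem, $X$ carries a nef line bundle that is neither ample nor numerically trivial. So some $B_1\ne0,A$ descends, and $B_2\coloneqq B_1^\perp$ descends as well. Write $X_i=X_{B_i}$ and $G_i=G_{B_i}$. By Lemma~\ref{lem:complement}, $G_1$ and $G_2$ generate $G$.

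We first show that $\Lie A=\Lie B_1\oplus\Lie B_2$. Let $\eta$ be an invariant $1$-form on $A$ that vanishes on both Lie algebras. It is pulled back from $A/B_i$, so $u^*\eta$ is fixed by $G_i$ for $i=1,2$. Hence $\eta$ is the pullback of a rational form $\eta_X$ on $X$. The cover $W/G_i\to X$ is \'etale over a dense open subset of $X_i$, and $W/G_i$ maps to $A/B_i$. So $\eta_X$ is regular over a dense open subset of each $X_i$, and hence outside codimension two. Corollary~\ref{cor:forms} gives $\eta=0$.

It follows that $B_2\to A/B_1$ and $B_1\to A/B_2$ are \'etale. The composition
\[B_2\times B_1\longrightarrow X\longrightarrow X_1\times X_2\]
is thus a product of two finite separable maps. Let $V_i\to X_i$ be their Galois closures. Then $X=(V_1\times V_2)/J$ for a subgroup $J$ of the product of the two Galois groups. The group $J$ is generated by elements fixing a divisor pointwise, and each such element lies in one factor. Hence $J=J_1\times J_2$ and $X=V_1/J_1\times V_2/J_2$. As $X\to X_i$ has connected fibers, $V_i/J_i=X_i$.

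Finally, $f$ factors through $A\to(A/B_1)\times X_2$, and this map has the same degree as $B_1\to X_2$. So that degree divides $\deg f$. The other factor is symmetric.
\end{proof}

The next proof moves a curve by translations, as in Debarre's connectedness theorem \cite{Deb95}.

\begin{lemma}\label{lem:connected}
Suppose that $X$ is simply connected and of Picard number one. For every non-constant morphism $C\to X$ from a smooth connected projective curve, $C\times_XA$ is connected.
\end{lemma}

\begin{proof}
The group $G$ acts transitively on the connected components of $C\times_XW$. Let $\Gamma$ be one of them, with reduced structure and irreducible components $\Gamma_j$. We write $u$ also for its map to $A$. Let $B=B(\Gamma)\ne0$ be the abelian subvariety generated by $u(\Gamma)-u(\Gamma)$, or equivalently by all the sets $u(\Gamma_j)-u(\Gamma_j)$. Consider
\[\mu\colon W\times\Gamma\to A,\qquad(w,c)\mapsto u(w)-u(c),\]
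and its Stein factorization $W\times\Gamma\to S\to A$. For $c\in\Gamma_j$, the varieties $W\times\{c\}$ and $W\times\Gamma_j$ have the same $n$-dimensional image in $S$. Since $\Gamma$ is connected, $S$ is irreducible. Let $\Gamma_0$ be the fiber of $W\times\Gamma\to S$ containing the graph of $\Gamma\to W$. Its natural image in $C\times_XW$ is connected and contains $\Gamma$, so $\Gamma_0$ and $\Gamma$ have the same image in $W$. We make two claims.
\begin{enumerate}
\item If $Q\subset W$ is a prime divisor and $u(Q)$ is not $B$-invariant, then $Q$ meets the image of $\Gamma$.
\item A morphism $\psi$ from $W$ to a projective variety that contracts $\Gamma$ also contracts the fibers of $\varphi_B$.
\end{enumerate}

For (a), the hypothesis gives $u(Q)-u(\Gamma_j)=A$ for some $j$. Hence $Q\times\Gamma$ maps onto $S$, and so it meets $\Gamma_0$.

For (b), we may replace $\psi$ by $(\psi,\varphi_B)$. Since $\psi$ contracts $\Gamma_0$, it contracts the fibers over a dense open subset of $S$. So $(\mu,\psi)$ is nowhere quasi-finite on $W\times\Gamma_j$. Every irreducible component of a fiber of $\mu|_{W\times\Gamma_j}$ is a curve mapping onto $\Gamma_j$, and it follows that $\psi$ contracts all these curves. The image in $A$ of any fiber of $\psi$ is therefore invariant under $u(\Gamma_j)-u(\Gamma_j)$ for each $j$, and hence under $B$. Thus $\dim\psi(W)\le n-\dim B$, and every irreducible component of a fiber of $\psi$ has dimension at least $\dim B$. Such a component is then an irreducible component of a fiber of $\varphi_B$. This proves (b).

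Let $\gamma\in G$. Applying (b) to $\Gamma$ and to $\gamma\Gamma$, we see that
\begin{equation}\label{eq:fibers}
\varphi_{B(\Gamma)}\ \text{ and }\ \varphi_{B(\gamma\Gamma)}\circ\gamma\ \text{ have the same fibers.}
\end{equation}
Now let $\gamma$ lie in the inertia group of $Q$. If $u(Q)$ is not $B$-invariant, then $\gamma\Gamma=\Gamma$ by (a). If it is, then $Q$ contains an irreducible subvariety mapping onto a coset of $B$. This subvariety is fixed by $\gamma$, so \eqref{eq:fibers} gives $B\subset B(\gamma\Gamma)$, and the dimensions agree. In both cases $B(\gamma\Gamma)=B(\Gamma)$.

This holds for every $\Gamma$, and the inertia groups generate $G$. So $B$ is independent of $\Gamma$, and it descends by \eqref{eq:fibers}. The morphism $X\to X_B$ contracts curves, so it is constant and $B=A$. No divisor is $A$-invariant, so $\gamma\Gamma=\Gamma$ for all $\gamma\in G$. Therefore $C\times_XW$ is connected, and so is its image $C\times_XA$.
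\end{proof}

\section{Rational curves}\label{sec:curves}

Recall that $g\colon\PP^1\to X$ is \emph{free} if $g^*T_X$ is nef, and \emph{very free} if $g^*T_X$ is ample. A general deformation of a free curve avoids any given subset of codimension two \cite[II.3.7]{Kol}.

\subsection{Very free curves}

\begin{lemma}\label{lem:veryfree}
Let $X$ be a smooth simply connected Fano variety of Picard number one. Let $f\colon A\to X$ satisfy \textup{(i)} and \textup{(iii)} of Theorem~\ref{thm:criterion}, and let $X^\circ$ be the complement of its branch locus. Then every non-constant $g\colon\PP^1\to X$ meeting $X^\circ$ is free, and its general deformation is very free.
\end{lemma}

\begin{proof}
Put $\Gamma_g\coloneqq\PP^1\times_XA$. On each component of $\Gamma_g$, the trivial bundle $T_A$ generically surjects onto the pullback of $T_X$. So $g$ is free. Set $U_g\coloneqq\rH^0(\PP^1,g^*\Omega^1_X)$. Its nonzero elements vanish nowhere, and $g$ is very free exactly when $U_g=0$.

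The curve $\Gamma_g$ is flat and generically \'etale over $\PP^1$, hence reduced. It is connected by Lemma~\ref{lem:connected}. Pullback therefore embeds $U_g$ into
\[\rH^0(\Gamma_g,\Omega^1_A|_{\Gamma_g})=\rH^0(A,\Omega^1_A).\]
If $\alpha\in U_g$ has image $\eta$, then
\begin{equation}\label{eq:sheets}
df_y^*(\alpha(\tau))=\eta(y)\quad\text{for all $\tau\in\PP^1$ and \emph{all} $y\in f^{-1}(g(\tau))$.}
\end{equation}

Suppose that $\deg f$ is invertible. The trace of $\eta$ is a regular $1$-form on $X$. Indeed, its product with any local $(n-1)$-form lies in the image of the trace map $f_*\omega_A\to\omega_X$. By \eqref{eq:sheets}, its value at a point $g(\tau)\in X^\circ$ is $(\deg f)\alpha(\tau)$. Corollary~\ref{cor:forms} now gives $\alpha=0$.

Suppose instead that $p>0$ and $a(A)\le1$. Let $N_g\subset\rH^0(A,\Omega^1_A)$ consist of the forms whose pullback to the normalization of $\Gamma_g$ is zero as a $1$-form. It contains $U_g$, since $\rH^0(\PP^1,\Omega^1)=0$. It is stable under the Cartier operator $\mathsf C$, which commutes with pullback.

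There are only finitely many $\mathsf C$-stable subspaces. Each is the sum of its intersections with the bijective and the nilpotent part of $\mathsf C$. In the bijective part, a stable subspace is spanned by fixed vectors, and these form a finite group. In the nilpotent part, a stable subspace of dimension $j$ must equal $\ker\mathsf C^j$, because $\dim\ker\mathsf C\le1$.

Let $M$ be an irreducible component of the space of non-constant maps meeting $X^\circ$. For each subspace $N$, the condition $N\subset N_g$ is closed in $M$. Hence $N_g$ equals a fixed subspace $N$ on a dense open subset of $M$. Take $g$ in this subset with $x\coloneqq g(0)\in X^\circ$, and identify $T_xX$ with $\Lie A$ using a point of $f^{-1}(x)$.

The space of maps $h$ with $h(0)=x$ is smooth at $g$, with tangent space $\rH^0(g^*T_X(-1))$. Near $g$, the morphism $h\mapsto h'(0)$ takes values in the annihilator of $N$. The image of its differential at $g$ is the fiber of the ample part of $g^*T_X$, which is the annihilator of $U_g$. Thus $N\subset U_g$, and so $U_g=N$ for general $g\in M$.

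Let $\eta\in N$. By \eqref{eq:sheets}, it is the pullback of a rational form $\eta_X$ on $X$, and $\eta_X$ restricts to a regular section of $g^*\Omega^1_X$ for general $g$. Suppose that $\eta_X$ has a nonzero polar divisor $P$. Since $X$ has Picard number one, a general $g$ meets $P$. It does so only at points where the corresponding section of $\Omega^1_X(P)$ is nonzero, so the restriction of $\eta_X$ has a pole. This contradiction shows that $\eta_X$ is regular. Corollary~\ref{cor:forms} gives $N=0$.
\end{proof}

\subsection{A characterization of projective space}

Over $\CC$, the next result follows from the theorem of Cho, Miyaoka and Shepherd-Barron \cite{CMSB}. In arbitrary characteristic, Kachi and Koll\'ar \cite{KK} prove a related result under a lower bound on $(-K_X)^n$. We compare the branches of a multivalued vector field along the ramification divisor, an idea also used in \cite{HKP}.

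\begin{proposition}\label{prop:Pn}
Let $X$ be a smooth simply connected projective variety of dimension $n$ and Picard number one, and let $X^\circ\subset X$ be a dense open set. Suppose that among the rational curves meeting $X^\circ$, some curve of least degree is very free. Then $X\cong\PP^n$.
\end{proposition}

\begin{proof}
We may assume $n\ge2$. Let $H$ be an ample generator of $\Pic(X)$ modulo numerical equivalence, and let $e$ be the least $H$-degree in question. Let $M$ be an irreducible component of the space of very free maps of degree $e$ meeting $X^\circ$. The morphism $M\to T_X$, $g\mapsto g'(0)$, is dominant because $\rH^1(g^*T_X(-2))=0$.

Take $g\in M$ with $x\coloneqq g(\infty)\in X^\circ$. Let $M_x$ be the normalization of the component of $\Hom(\PP^1,X;\infty\mapsto x)$ containing $g$. We recall some standard consequences of the minimality of $e$ \cite[II.2.14, II.2.16, II.5.5]{Kol}. The group $\Aut(\PP^1,\infty)$ acts freely on $M_x$ with proper quotient. If $\GG_m$ is the stabilizer of $0$, then $M_x/\GG_m$ is the universal $\PP^1$-bundle over this quotient with the section at $\infty$ removed. By bend-and-break, evaluation at $0$,
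\[\ev\colon M_x/\GG_m\longrightarrow X,\]
is finite over $X\setminus\{x\}$. It is dominant and separable because $g$ is very free. Hence $\deg g^*T_X=\dim M_x=n+1$, and
\[g^*T_X\cong\cO(2)\oplus\cO(1)^{n-1},\qquad\cO(2)=T_{\PP^1}.\]

Let $\widehat X$ be the total space of $H^{-1}$ minus the zero section, and put $\hT\coloneqq T_{\widehat X}/\GG_m$. This bundle sits in the Atiyah sequence
\begin{equation}\label{eq:atiyah}
0\longrightarrow\cO_X\longrightarrow\hT\longrightarrow T_X\longrightarrow0,
\end{equation}
where $\cO_X$ is spanned by the Euler field. We measure the degrees of sheaves on the curves of $M$.

\smallskip
\noindent\emph{Step 1. Every saturated subsheaf $\cF\subset\hT$ satisfies $\deg\cF\le\rk\cF$.}

If $\cF$ contains $\cO_X$, this follows by restricting $\cF/\cO_X\subset T_X$ to a general $g\in M$. Otherwise $\cF$ embeds into $T_X$. Suppose that $\deg\cF>\rk\cF$. Then $g^*\cF$ cannot inject into $\cO(1)^{n-1}$, so it generically contains $T_{\PP^1}$. As $M\to T_X$ is dominant, $\cF$ has rank $n$. Comparing degrees shows that $\cF\to T_X$ is an isomorphism.

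So \eqref{eq:atiyah} splits and $H$ has a connection, which forces $p>0$. The curvature and the $p$-curvature are sections of $\Omega^2_X$ and of the Frobenius pullback of $\Omega^1_X$. Both vanish, since these bundles are negative on the curves of $M$. By Cartier's theorem \cite[Theorem~5.1]{Katz}, $H$ is a $p$-th power, contrary to its choice.

\smallskip
\noindent\emph{Step 2. The curves through $x$ define a line bundle of degree one in $\hT$.}

Each $g$ lifts to a map $\hat g\colon\mathbb A^2\setminus\{0\}\to\widehat X$, homogeneous of degree $e$ and unique up to a scalar. For $g\in M_x$ we normalize the lift by fixing $\hat g(1,0)$, where $\infty=(1:0)$ and $0=(0:1)$. Put
\[\delta(g)\coloneqq d\hat g_{(0,1)}(1,0)\in\hT_{g(0)}.\]
Scaling the second coordinate of $\mathbb A^2$ by $\lambda\in\GG_m$ multiplies $\delta(g)$ by $\lambda^{-1}$ and multiplies $\hat g(0,1)\in H^{-1}$ by $\lambda^e$. So we obtain a line bundle $\Lambda$ on $M_x/\GG_m$ with
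\[\Lambda^e\cong\ev^*H\quad\text{and}\quad0\ne\delta\colon\Lambda\to\ev^*\hT.\]

Let $v\colon V\to X\setminus\{x\}$ be the normal Galois closure of $\ev$. Each $X$-morphism $j\colon V\to M_x/\GG_m$ gives a map $\delta_j\colon j^*\Lambda\to v^*\hT$. The generic span of the $\delta_j$ is Galois invariant, so it comes from a saturated subsheaf $\cF\subset\hT$, of rank $r$ say.

Take any $r$ generically independent maps $\delta_j$, and work over the locus where $\cF$ is a subbundle, whose complement has codimension at least two. The $e$-th power of their wedge product is a nonzero section of $v^*N$, where $N=(\det\cF)^e\otimes H^{-r}$. Its norm extends to a nonzero section of a power of $N$ on $X$. By Step~1, $\deg N\le0$. Hence $\deg\cF=r$, and the wedge product vanishes along no divisor.

Let $\gamma$ lie in the inertia group of a prime divisor $Q\subset V$. Since $j$ and $j\gamma$ agree on $Q$, the maps $\delta_j$ and $\delta_{j\gamma}$ are dependent along $Q$. They are then generically dependent, for otherwise we could extend them to $r$ independent maps whose wedge product vanishes along $Q$. By purity $X\setminus\{x\}$ is simply connected, so the inertia groups generate the Galois group. Thus all the $\delta_j$ are proportional, and $\cF$ is a line bundle of degree one. In particular, $e=1$ and $\cF\equiv H$.

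\smallskip
\noindent\emph{Step 3. The bundle $T_X$ is ample.}

Let $\cS\subset\hT$ be the saturation of the sum of all invertible subsheaves numerically equivalent to $H$. Let $g\in M$ be general, and let $w\in\mathbb A^2$ be a general point. We apply Step~2 to the reparametrizations of $g$ that send $\infty$ into $X^\circ$. It shows that $d\hat g_w(w')\in\cS$ for general $w'\in k^2$, and hence for all $w'$. So $\cS$ contains the Euler field $d\hat g_w(w)$ and a lift of the tangent vector of $g$. Since $M\to T_X$ is dominant, $\cS=\hT$.

We can therefore find line bundles $\cF_0,\dots,\cF_n$, each numerically equivalent to $H$, and an injection $\bigoplus\cF_i\to\hT$. Both sides have degree $n+1$, so it is an isomorphism. Thus $T_X$ is ample, and $X\cong\PP^n$ by Mori's theorem \cite{Mori}, which holds in every characteristic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
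By Proposition~\ref{prop:positive} and (ii), $I\cX$ consists of the identity component only. So $\cX=X$ and $X$ is smooth. By Corollary~\ref{cor:forms}, $f$ factors through a simply connected finite \'etale cover $X'$ of $X$. Repeated use of Lemma~\ref{lem:product} writes $X'$ as a product of smooth simply connected Fano varieties of Picard number one.

Each factor is a finite separable image of an abelian subvariety $B\subset A$, by a map whose degree divides $\deg f$. As $a(B)\le a(A)$, condition (iii) passes to the factors. Under this condition, each factor is a projective space by Lemma~\ref{lem:veryfree} and Proposition~\ref{prop:Pn}. Finally, the degree of $X'\to X$ divides $\chi(\cO_{X'})=1$, so $X'=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:images}]
The class $-f^*K_X$ of the ramification divisor is effective on $A$, hence nef. Let $B_0$ be the descending subvariety defined by $-K_X$, and put $B_1\coloneqq B_0^\perp$. The ramification divisor is $B_0$-invariant, so the branch locus of $f$ does not dominate $X_{B_0}$. By Lemma~\ref{lem:complement}, all inertia groups lie in $G_{B_1}$. By purity, $W/G_{B_1}\to X$ is \'etale.

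Let $X'$ be the normalization of $X$ in the compositum $k(X)\,k(A/B_1)\subset k(A)$. It lies between $W/G_{B_1}$ and $X$, so it is \'etale over $X$. We obtain morphisms
\[A\longrightarrow X'\longrightarrow A'\coloneqq A/B_1.\]
The first is faithfully flat and the composition is smooth, so the second is smooth. A general fiber $F$ is a finite separable image of a coset of $B_1$, by a map whose degree divides $\deg f$. It is Fano because $-f^*K_X$ is ample on $B_1$. By Theorem~\ref{thm:criterion}, $F$ is a product of projective spaces.

The subfield $K_0\coloneqq k(X_{B_0}\times A')$ of $k(A)$ is stable under translation by $B_0(k)$, and $k(A)/K_0$ is finite. Only finitely many intermediate fields $K$ have $k(A)/K$ separable, since such a $K$ is determined by its maximal subfield separable over $K_0$. The divisible group $B_0(k)$ permutes these fields, so it preserves $k(X')$. Thus translations by $B_0(k)$ induce automorphisms of $X'$. As $B_0\times(A\times_{X'}A)$ is reduced, flat descent gives an action of $B_0$ on $X'$ covering the translations of $A'$. This action trivializes the base change of $X'\to A'$ along the isogeny $B_0\to A'$.
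\end{proof}

\section{Quadrics in characteristic two}\label{sec:quadrics}

In this section we prove Theorem~\ref{thm:quadric}. Let $p=2$ and $n=2m+1$. On $V=k^{2m+2}$, with coordinates $x_0,\dots,x_m,y_0,\dots,y_m$, put $q=\sum_{i=0}^mx_iy_i$. Then
\[Q^n=\{z^2=q\}\subset\PP(V\oplus k).\]
Write $v^{(2)}$ for the coordinatewise square of a vector $v$. The classical purely inseparable map $\PP^n\to Q^n$ is $v\mapsto(v^{(2)}:q(v))$. We will twist it by locally exact forms on $A$.

For $c=(c',c'')\in\GG_a^m\times\GG_a^m$, let $E(c)$ be the Eichler transformation of $V$ given by
\begin{gather*}
x_0\mapsto x_0,\qquad x_i\mapsto x_i+c'_ix_0,\qquad y_i\mapsto y_i+c''_ix_0\qquad(1\le i\le m),\\
y_0\mapsto y_0+\sum_{i=1}^m(c'_iy_i+c''_ix_i+c'_ic''_ix_0).
\end{gather*}
This is a representation of $\GG_a^{2m}$ that preserves $q$. It is defined over $\FF_2$, so
\[(E(c)v)^{(2)}=E(c^{(2)})v^{(2)}.\]

\begin{proof}[Proof of Theorem~\ref{thm:quadric}]
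Choose linearly independent invariant forms $\eta_1,\dots,\eta_{2m}$ on $A$ in the kernel of the Cartier operator. On a suitable open cover $\{U_\lambda\}$, there are $a_\lambda\in\cO(U_\lambda)^{2m}$ with $da_\lambda=(\eta_1,\dots,\eta_{2m})$. Then $a_\lambda-a_\mu=c_{\lambda\mu}^{(2)}$ for a \v Cech cocycle $(c_{\lambda\mu})$ with values in $\cO_A^{2m}$. Let $\cE$ be the vector bundle of rank $n+1$ whose sections are the families $v_\lambda\in V\otimes\cO(U_\lambda)$ with $v_\mu=E(c_{\lambda\mu})v_\lambda$.

Take an ample line bundle $L$ such that $\cE\otimes L$ is globally generated and its sections generate the $1$-jets at $0\in A$. A general section $v$ vanishes nowhere, since $\rk\cE>n$. The expressions
\[w\coloneqq E(a_\lambda)v_\lambda^{(2)},\qquad z\coloneqq q(v_\lambda)\]
agree on overlaps, and so they define global sections of $V\otimes L^2$ and $L^2$. The section $w$ vanishes nowhere, and $q(w)=q(v_\lambda^{(2)})=z^2$. We obtain a morphism
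\[f=(w:z)\colon A\longrightarrow Q^n\]
with $f^*\cO(1)=L^2$. It is therefore finite and surjective.

The chart $x_0\ne0$ of $Q^n$ is an affine space with coordinates $x_i/x_0$ and $y_i/x_0$ for $1\le i\le m$, together with $z/x_0$. The first $2m$ coordinates pull back to the components of $a_\lambda$ plus squares, so their differentials are $\eta_1,\dots,\eta_{2m}$. The last one pulls back to $q(v_\lambda)/x_0(v_\lambda)^2$.

Choose a local function $h$ near $0\in U_\lambda$ such that $\eta_1,\dots,\eta_{2m},dh$ are independent at $0$. Suppose that $v_\lambda$ has the same $1$-jet at $0$ as the section with $x_0=1$, $y_0=h$ and all other coordinates zero. Then $f$ is \'etale at $0$. This is an open condition on the $1$-jet of $v$, so it holds for general $v$. Hence $f$ is separable.
\end{proof}

\end{document}
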